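\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\title{Multi-scaling of truncated L\'evy flights with dependent jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The moments of one-dimensional truncated L\'evy flights are analyzed without assuming independent jumps. We prove that pairwise independence already forces the bi-fractal exponents $\min(q/\alpha,1)$, and find the exact range of scales on which it does so. For stationary jumps with arbitrary dependence, we characterize every possible growth law of the moments. For one-sided and random-sign flights we do the same under $k$-wise independence, for every $k$. It follows that no dependence produces strictly concave exponents on a scaling range that reaches the elementary step. Such exponents do occur on shorter ranges, whose maximal length we determine.
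\end{abstract}

\section{Introduction}

A truncated L\'evy flight is a random walk whose jumps follow a power law of index $0<\alpha<2$ up to a large cut-off $L$. Mantegna and Stanley \cite{MS} proposed it with a sharp cut-off, and Koponen \cite{Kop} gave a version with an exponential one. It serves as a simple model of intermittent signals in turbulence and finance.

Nakao \cite{Nakao} found that the sum $S_n$ of $n\ll L^\alpha$ independent jumps is bi-fractal:
\begin{equation}\label{nakao}
\av{|S_n|^q}\sim n^{\zeta_0(q)},\qquad \zeta_0(q)=\min(q/\alpha,1).
\end{equation}
He derived this approximately for Koponen's distribution with $\alpha<1$. Since measured exponents are usually curved, he suggested that correlations between the jumps would be needed to reproduce them.

The independent case is now well understood. Terdik, Woyczynski and Piryatinska \cite{TWP} analyzed the moments of Koponen's model. Moment estimates for L\'evy processes were obtained in Refs.~\cite{LP,FL}, and Grahovac \cite{Gr} determined the exponents of every L\'evy process with a non-trivial small-time limit. For dependent variables, bilinear scaling of the \emph{sample} partition function is known for heavy-tailed sequences that mix exponentially fast \cite{GJLT}. Kwapie\'n et al.\ \cite{KBDO} argued that multi-fractality requires temporal correlations.

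Functions and measures with prescribed concave exponents have also been constructed \cite{Jaf,Bar}. Recently Hamzehloo \cite{Ham} characterized the exponents compatible with the four-fifths law, treating each separation by itself. These constructions do not prescribe the distribution of the elementary jump, so they do not say what correlations can do to a truncated L\'evy flight.

In this paper, we keep that distribution fixed and vary the dependence. We first prove Eq.~(\ref{nakao}), with two-sided bounds, when only groups of $k\ge2$ jumps are independent, and find where it can break down. We then give necessary and sufficient conditions for a growth law of the moments to occur. These conditions show to what extent Nakao's suggestion can be carried out.

\section{Truncated L\'evy distributions}

Let $\xi$ be a jump, with a distribution depending on $L$. It is either non-negative with $0<\alpha<1$, or symmetric with $0<\alpha<2$. We assume only that, with positive constants independent of $L$,
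\begin{equation}\label{tail}
\begin{aligned}
P(|\xi|>y)&\ge c\,y^{-\alpha} &&(1\le y\le L),\\
P(|\xi|>y)&\le C_r\,y^{-\alpha}(1+y/L)^{-r} &&(y>0,\ r\ge0).
\end{aligned}
\end{equation}
The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants. These constants may depend on fixed parameters such as $\alpha$, $q$ and $k$, but not on $n$ or $L$.

A stable density cut off sharply at $2L$ satisfies Eq.~(\ref{tail}). So does Koponen's distribution, whose L\'evy density is proportional to $|x|^{-1-\alpha}e^{-|x|/L}$ on the half-line (without drift) or on the line. To check this, take $y\ge1$ and separate the Poisson jumps larger than $y$ in modulus. Their mean number is $\lesssim y^{-\alpha}$, and is $\asymp y^{-\alpha}$ if $y\le L$. The remainder is independent of them, is non-negative or symmetric, and has second moment $\lesssim y^{2-\alpha}$. The event of exactly one large jump gives the lower bound, and Chebyshev's inequality gives the upper bound with $r=0$. The $j$-th cumulant is $O(L^{j-\alpha})$, so $\av{\xi^{2j}}\lesssim L^{2j-\alpha}$. Markov's inequality then gives every $r$.

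Integrating Eq.~(\ref{tail}), we have for $1\le b\le L/2$
\begin{equation}\label{Iq}
b^{q-\alpha}+\av{|\xi|^q;|\xi|>b}\lesssim I_q(b):=\int_b^L y^{q-\alpha-1}dy ,
\end{equation}
where $\av{X;E}$ is the average of $X1_E$. Also $\av{|\xi|^q}\asymp I_q(1)$, and
\begin{equation}\label{small}
\av{|\xi|^j;|\xi|\le b}\lesssim b^{j-\alpha}\qquad(j>\alpha,\ b>0).
\end{equation}

\section{Flights with dependent jumps}

A \emph{flight} is a stationary sequence $(x_j)$ in which each $x_j$ is distributed exactly as $\xi$. The position is $S_n=x_1+\dots+x_n$. We consider three classes.
\begin{itemize}
\item \emph{One-sided} flights have $\xi\ge0$ and $\alpha<1$. We set $\gamma=1$.
\item \emph{Symmetric} flights have a symmetric $\xi$, with no condition on the joint law of the signs.
\item \emph{Random-sign} flights are symmetric flights whose signs are independent fair coins, independent of the moduli. We set $\gamma=2$.
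\end{itemize}
A flight is \emph{$k$-wise independent} if any $k$ of its jumps are independent. Thus $k=1$ allows arbitrary dependence. A mixture of $k$-wise independent flights is again one, because their $k$-dimensional distributions coincide.

Such flights can contain rare bursts of large jumps.

\begin{lemma}\label{burst}
Let $1\le y\le L$ and $p=P(\xi>y)$. Let $N$ be a positive integer with $Np\le1/4$, and let $p\le\rho\le1$ and $0<w\le\frac12(p/\rho)^k$. Call a site $j$ marked if $x_j>y$. There is a $k$-wise independent flight, made of independent blocks of length $N$ with a uniformly random offset, with the following properties. With probability $w$ a block is a burst, and its sites are then marked independently with probability $\rho$. Any other block has at most $k$ marks. Given the marks, the jumps are independent, with the law of $\xi$ conditioned on $\xi>y$ or on $\xi\le y$.
\end{lemma}

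\begin{proof}
Put $g_j=p^j-w\rho^j$, so that $p^j/2\le g_j\le p^j$ for $0\le j\le k$. For a subset $E$ of a block with $|E|\le k$, define
\[
\pi(E)=\sum_{D\supset E,\ |D|\le k}(-1)^{|D|-|E|}g_{|D|}
\ \ge\ p^{|E|}\left[\tfrac12-(e^{Np}-1)\right]>0 .
\]
Inclusion--exclusion gives $\sum_{E\supset D}\pi(E)=g_{|D|}$ for $|D|\le k$. In particular $\pi$ has total mass $1-w$. Let $\pi(E)$ be the probability that a block is not a burst and has marked set $E$. Every $D$ with $|D|\le k$ is then entirely marked with probability $p^{|D|}$. Hence the marks are $k$-wise independent, and so are the jumps drawn as stated. The random offset makes the sequence stationary.
\end{proof}

\section{Multi-scaling properties}

The partition function is $Z(n;q)=\av{|S_n|^q}$, with $q>0$. We compare it with $Z_0(n;q)=nI_q(n^{1/\alpha})$. For $n\le(L/2)^\alpha$,
\[
Z_0(n;q)\asymp
\begin{cases}
n^{q/\alpha}&(q<\alpha),\\
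n\log(L^\alpha/n)&(q=\alpha),\\
nL^{q-\alpha}&(q>\alpha).
\end{cases}
\]
The relation $Z\asymp Z_0$ is thus a precise form of Eq.~(\ref{nakao}).

\begin{theorem}\label{T1}
Let $k\ge2$, with $k$ even if $\alpha\ge1$. There is $c_0>0$ such that every $k$-wise independent one-sided or symmetric flight satisfies
\begin{equation}\label{bounds}
Z_0(n;q)\lesssim Z(n;q)\lesssim Z_0(n;q)+B(n;q)\qquad(1\le n\le c_0L^\alpha),
\end{equation}
with constants independent of the joint law. Here $B=0$ for $q\le k$, and $B=n^qI_{q/k}(n^{1/\alpha})^k$ for $q>k$. Up to constants, independent jumps attain the lower bound, and for each $n$ and each $q\ne k\alpha$ some $k$-wise independent flight attains the upper bound.
\end{theorem}

For $q>k$ we have $B\asymp n^qL^{q-k\alpha}$ if $q>k\alpha$, and $B\asymp n^{q+q/\alpha-k}$ if $q<k\alpha$. So, within the range of the theorem, $k$-wise independence guarantees $Z\asymp Z_0$ if and only if $n\lesssim L^{s_*}$, where
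\begin{equation}\label{range}
s_*=
\begin{cases}
\alpha&(q\le k),\\[2pt]
\dfrac{q-\alpha}{q+q/\alpha-k-1}&(k<q<k\alpha),\\[8pt]
\dfrac{\alpha(k-1)}{q-1}&(q>k\max(1,\alpha)).
\end{cases}
\end{equation}

To describe everything that can happen, we use logarithmic coordinates. Fix $0<\theta\le\alpha$. A family of flights, one for each large $L$, has the \emph{scaling surface} $F:[0,\theta)\times(0,\infty)\to\mathbb R$ if, as $L\to\infty$,
\[
\log_L Z(n_L;q)\to F(s,q)\quad\text{whenever}\quad\log_L n_L\to s\in[0,\theta).
\]
By Theorem \ref{T1}, independent jumps give $F_0(s,q)=(q-\alpha)_++s\zeta_0(q)$.

For one-sided and random-sign flights, put $r_-(q)=\min(q/\gamma,1)$ and $r_+(q)=\max(q/\gamma,1)$. For symmetric flights, put $r_-(q)=0$ and $r_+(q)=\max(q,1)$.

\begin{theorem}\label{T2}
Fix jump distributions satisfying Eq.~(\ref{tail}). In each of the three classes, $F$ is the scaling surface of some family if and only if
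\begin{enumerate}
\item[(a)] $F(0,q)=(q-\alpha)_+$, and each $F(s,\cdot)$ is convex with $F(s,0+)=0$;
\item[(b)] $(t-s)\,r_-(q)\le F(t,q)-F(s,q)\le(t-s)\,r_+(q)$ for $s<t$.
\end{enumerate}
For $k\ge2$, it is the surface of a $k$-wise independent one-sided or random-sign family if and only if, in addition,
\begin{enumerate}
\item[(c)] $F=F_0$ for $q\le\gamma k$, and for each $s$ the ratio
\[
\frac{F(s,q)-k(\gamma+s-\alpha)}{q-\gamma k}
\]
is non-decreasing in $q$ on the set where $F(s,q)>F_0(s,q)$.
\end{enumerate}
In all cases the flights can be chosen exponentially mixing, with correlation time at most $L^\theta$.
\end{theorem}

We say that exponents $\zeta$ \emph{occur on} $[\sigma,\theta)$ if some surface satisfies $F(s,q)=F(\sigma,q)+(s-\sigma)\zeta(q)$ there. This is a power law on $L^\sigma\le n\ll L^\theta$. The case $\sigma=0$ is scaling from the elementary step, as in Eq.~(\ref{nakao}).

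\begin{corollary}\label{C1}
In each class, $\zeta$ occurs on $[0,\theta)$ if and only if $\zeta(0+)=0$, $r_-\le\zeta\le r_+$, and $(q-\alpha)_++\theta\zeta(q)$ is convex. A concave such $\zeta$ is affine on each side of $q=\alpha$. For pairwise independent jumps, only $\zeta_0$ occurs.
\end{corollary}

Curved concave exponents therefore need a gap between the elementary step and the scaling range. The smallest gap is explicit.

\begin{corollary}\label{C2}
Let $\zeta$ be concave, with $\zeta(0+)=0$ and $r_-\le\zeta\le r_+$. Put $H=\zeta'(0+)$ and $h=\lim_{q\to\infty}\zeta(q)/q$. For one-sided and random-sign flights, let
\[
\kappa=\frac{\gamma}{\gamma-\alpha}\max\{\alpha H-\zeta(\alpha),\ 1-\zeta(\alpha)-(\gamma-\alpha)h\}.
\]
For symmetric flights with $\alpha\ge1$ and $\zeta(\alpha)\le1$, let
\[
\kappa=\sup_{q>0}\frac{\zeta(q)-\zeta^\flat(q)}{q},\qquad
\zeta^\flat(q)=\zeta(\alpha)\zeta_0(q)+h(q-\alpha)_+ .
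\]
Then $\zeta$ occurs on $[\sigma,\theta)$ if and only if $(\theta-\sigma)\kappa\le\sigma$.
\end{corollary}

For example, take symmetric flights with $\alpha\ge1$ and the She--L\'ev\^eque exponents \cite{SL}, $\zeta(q)=q/9+2[1-(2/3)^{q/3}]$. Here $0<\kappa\le H-h=\frac23\ln\frac32<\frac13$. These exponents can therefore hold for all $q>0$ on $L^{\alpha/4}\le n\ll L^\alpha$, but never from $n=1$.

\section{Derivation of the moment bounds}

We prove Theorem \ref{T1}. The upper bound uses elementary symmetric polynomials, as in the tail bounds of Schmidt, Siegel and Srinivasan \cite{SSS}.

For $Y_1,\dots,Y_n\ge0$, let $W$ be their sum and $M$ their maximum. Let $U=\sum Y_{j_1}\cdots Y_{j_k}$, summed over ordered $k$-tuples of distinct indices. If $W>2kM$, summing over one index at a time gives $U\ge(W-kM)^k\ge(W/2)^k$. Hence, in all cases,
\begin{equation}\label{U}
U^{1/k}\le W\le2kM+2U^{1/k}.
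\end{equation}
Suppose the $Y_j$ are $k$-wise independent copies of $Y$. Then $\av{M^q}\le n\av{Y^q}$. Applying Jensen's inequality to $U$ for $q\le k$, and Minkowski's for $q>k$, we obtain
\begin{equation}\label{ros}
\av{W^q}\lesssim n\av{Y^q}+
\begin{cases}
(n\av Y)^q&(q\le k),\\
n^q\av{Y^{q/k}}^k&(q>k).
\end{cases}
\end{equation}

\medskip\noindent(i) Upper bound.

If $\alpha<1$, we may replace every $x_j$ by $|x_j|$. Put $b=n^{1/\alpha}$, $T=\sum_{j\le n}x_j1_{|x_j|\le b}$ and $Y_j=|x_j|1_{|x_j|>b}$. Then $|S_n|\le|T|+W$.

For every integer $j\ge1$ we have $n|\av{\xi^j;|\xi|\le b}|\lesssim b^j$. This follows from Eq.~(\ref{small}), or from symmetry if $j=1\le\alpha$. Expanding the $k$-th power gives $\av{|T|^k}=\av{T^k}\lesssim b^k$. Thus $\av{|T|^q}\lesssim b^q\lesssim Z_0$ for $q\le k$. For $q>k$, the bound $|T|\le nb$ gives
\[
\av{|T|^q}\lesssim n^{q-k}b^q=n^qb^{q-k\alpha}\lesssim B .
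\]

By Eq.~(\ref{Iq}), $n\av{Y^q}\lesssim Z_0$. This bounds $\av{W^q}$ for $q\le1$, by subadditivity. For $1<q\le k$, H\"older's inequality gives
\[
(n\av Y)^q\le n\av{Y^q}\,[nP(Y>0)]^{q-1}\lesssim Z_0 ,
\]
and we use Eq.~(\ref{ros}). For $q>k$, Eqs.~(\ref{ros}) and (\ref{Iq}) give $\av{W^q}\lesssim Z_0+B$.

\medskip\noindent(ii) Lower bound.

Let $0<\eta<1$, and choose $A_0\ge1$ with $C_0(\eta A_0)^{-\alpha}\le1/8$. Let $A_0b\le y\le L$. Consider the event that one of the $n$ jumps exceeds $y$ in modulus while all others are at most $\eta y$ in modulus. By pairwise independence, its probability is at least
\[
nP(|\xi|>y)\,[1-nP(|\xi|>\eta y)]\ge\tfrac34\,c\,ny^{-\alpha}.
\]
Let $T'$ be the sum of the jumps of modulus at most $\eta y$. Pairwise independence and Eq.~(\ref{small}) give $\av{T'^2}\lesssim n(\eta y)^{2-\alpha}$, uniformly in $\eta$. Here the squared mean vanishes in the symmetric case, and is absorbed in the one-sided case because $n(\eta y)^{-\alpha}\lesssim1$. Hence $P(|T'|\ge y/2)\lesssim\eta^{2-\alpha}ny^{-\alpha}$. Fixing $\eta$ small enough, we get
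\[
P(|S_n|>y/2)\ge\tfrac12\,c\,ny^{-\alpha}\qquad(A_0b\le y\le L).
\]
With $c_0=(2A_0)^{-\alpha}$, integration gives $Z\gtrsim nI_q(A_0b)\asymp Z_0$.

\medskip\noindent(iii) Sharpness.

For independent jumps, apply (i) with an even $k\ge q$. For the upper bound, use Lemma \ref{burst} with $N=2n$, $\rho=1$, $w=p^k/2$ and $A_0b\le y\le L$. With probability at least $w/2$, the sites $1,\dots,n$ lie in one burst. Therefore $Z\gtrsim n^qy^{q-k\alpha}$. Taking $y=L$ if $q>k\alpha$ and $y=A_0b$ if $q<k\alpha$ gives $Z\gtrsim B$. Together with (ii), this completes the proof.

\section{Derivation of the scaling surfaces}

We prove Theorem \ref{T2}. For random-sign flights, Khintchine's inequality gives $Z(n;q)\asymp\av{(\sum_{j\le n}x_j^2)^{q/2}}$. The squares form a one-sided flight with index $\alpha/2$ and cut-off $L^2$. Conversely, any one-sided flight with the marginal of $\xi^2$ yields a random-sign flight. This correspondence preserves $k$-wise independence, and relates the surfaces by
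\begin{equation}\label{square}
F(s,q)=2\widetilde F(s/2,q/2).
\end{equation}
It turns the conditions with $\gamma=1$ into those with $\gamma=2$. We may therefore restrict ourselves to one-sided and symmetric flights.

\medskip\noindent(i) Necessity.

The value $F(0,q)$ follows from $\av{|\xi|^q}\asymp I_q(1)$, and convexity from H\"older's inequality. The sum $S_{mn}$ consists of $m$ terms distributed as $S_n$. Hence $Z(mn;q)\le m^{\max(q,1)}Z(n;q)$, and for non-negative jumps also $Z(mn;q)\ge m^{\min(q,1)}Z(n;q)$. In the symmetric case, $Z(n;q)\lesssim Z(n+n';q)+Z(n';q)$ shows that $F$ is non-decreasing in $s$. This proves (b). Jensen's inequality then gives $0\le F(s,q)\le qF(s,1)$ for $q\le1$, which completes (a).

Now let the flights be one-sided and $k$-wise independent, with $k\ge2$. Theorem \ref{T1} gives $F=F_0$ for $q\le k$. Suppose $F(s,q)>F_0(s,q)$, so that $q>k$ and $s>0$. Use Eq.~(\ref{U}) with $Y_j=x_j$ and $n=\lceil L^s\rceil$. Since $\av{M^q}\le L^{F_0(s,q)+o(1)}$, we have
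\[
\av{U^{q/k}}=L^{F(s,q)+o(1)},\qquad\text{while}\qquad\av U=L^{k(1+s-\alpha)+o(1)} .
\]
The quantity $(\av{U^{q/k}}/\av U)^{1/(q-k)}$ is the power mean of order $q-k$ of $U^{1/k}$ under the probability $U\,dP/\av U$. It is non-decreasing in $q$, which proves (c).

\medskip\noindent(ii) Reduction to finite accuracy.

For sufficiency, fix $\theta'<\theta$ and a finite set $Q$ of orders. Let $\epsilon$ be small, with $1/\epsilon$ an integer. We call the multiples of $\epsilon$ in $[0,\theta)$ grid points, and assume that the largest one, $\vartheta$, exceeds $\theta'+2\epsilon$. It suffices to construct flights such that, for all large $L$,
\begin{equation}\label{approx}
\log_LZ(n;q)=F(s,q)+O(\epsilon)\qquad(q\in Q,\ s=\log_Ln\le\theta'),
\end{equation}
with the constant in $O(\epsilon)$ depending only on $Q$ and $\alpha$.

Indeed, as $L\to\infty$ we can let the error tend to zero, $\theta'$ tend to $\theta$, and $Q$ exhaust the positive rationals, all sufficiently slowly. This gives the surface $F$ at rational $q$. The other orders follow because $Z^{1/q}$ is monotone in $q$ and $F$ is continuous.

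To make the flights mixing, cut each bond $(j,j+1)$ independently with probability $L^{-\theta}$, and use an independent copy of the flight on each piece. This preserves stationarity, the marginal, the class and $k$-wise independence. Past and future at distance $m$ are decoupled except with probability $(1-L^{-\theta})^m$. For $n\le L^\theta/2$, the interval $[1,n]$ is uncut with probability at least $1/2$, and its number of pieces has bounded moments. The new partition function thus lies between $Z(n;q)/2$ and a constant times $\max_{m\le n}Z(m;q)$. Since $F$ is non-decreasing in $s$, the surface is unchanged.

\medskip\noindent(iii) Construction for $k\ge2$.

Assume (a)--(c), with $\gamma=1$. On $q\ge k$, the difference $F-F_0$ is convex, is non-negative by (b), and vanishes at $q=k$. So it is positive on an open half-line or nowhere.

Take a grid point $s_0$ and $q_0\in Q$ with $F(s_0,q_0)>F_0(s_0,q_0)$. Let $\ell(q)=(1+v)q+u$ be the right tangent of $F(s_0,\cdot)$ at $q_0$. Comparison with $q=k$ gives $v>0$. The bound $F(s_0,q)\le q-\alpha+s_0q$ for large $q$ gives $v\le s_0$. The ratio in (c) has a non-negative right derivative at $q_0$. This says that $\ell(k)\le k(1+s_0-\alpha)$, or
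\[
u\le k(s_0-\alpha-v).
\]
For large $L$, Lemma \ref{burst} therefore applies with
\[
y=L,\qquad N=\lceil L^{s_0}\rceil,\qquad\rho=L^{v-s_0},\qquad w=\tfrac12c^kL^u .
\]

We bound the moments of this flight for $q>k$. Given the marks, the unmarked jumps are independent and stochastically smaller than $\xi$, so they contribute $\lesssim Z_0$. By Minkowski's inequality the marked jumps contribute $\lesssim L^q\av{R^q}$, where $R$ counts the marks in $[1,n]$.

Given the offset, $R$ is a sum of at most $2+n/N$ independent counts $R_i$, each over at most $m=\min(n,N)$ sites. Rosenthal's inequality \cite{Ros} states that independent non-negative variables satisfy
\[
\av{({\textstyle\sum}R_i)^q}\lesssim{\textstyle\sum}\av{R_i^q}+({\textstyle\sum}\av{R_i})^q\qquad(q\ge1).
\]
Applying it inside a burst, and using $R_i\le k$ otherwise, gives $\av{R_i^q}\lesssim\av{R_i}+w(m\rho)^q$. Applying it again, with $\av R=np\le1$, gives
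\[
Z(n;q)\lesssim Z_0(n;q)+(1+n/N)\,w\,(Lm\rho)^q .
\]
The last term is of order $L^{\ell(q)+(s-s_0)_+-q(s_0-s)_+}$. Its exponent is at most $F(s,q)$, by (b) and $\ell\le F(s_0,\cdot)$. In the other direction, for $n\le N/2$ Jensen's inequality gives
\[
Z(n;q_0)\ge\tfrac12w(Ln\rho)^{q_0}\asymp L^{F(s_0,q_0)-q_0(s_0-s)} .
\]

Now mix these finitely many flights and the independent flight with equal weights. For $q\le k$, Eq.~(\ref{approx}) follows from Theorem \ref{T1}. For $q>k$, we have proved its upper half. For its lower half at $(s,q_0)$, take a grid point $s_0\in[s+\epsilon,s+2\epsilon]$. Use the corresponding burst flight if $F(s_0,q_0)>F_0(s_0,q_0)$, and the independent flight otherwise.

\medskip\noindent(iv) Construction for arbitrary dependence.

Assume (a) and (b). A point $(a,u)$ will represent sums of size $L^a$ occurring with probability $L^u$. We first connect such points across scales, then realize each connection by a Cantor-like set, and finally match the marginal exactly.

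\emph{Paths.} Define
\[
K_s=\{(a,u):qa+u\le F(s,q)\text{ for all }q>0\},\qquad
\Delta=\{(d,1-d):0\le d\le1\}.
\]
The sets $K_s$ increase with $s$ and lie in $\{a\le1+\theta,\ u\le0\}$. Also $K_0=\{a\le1,\ u\le0,\ u\le-\alpha a\}$. By convexity, the maximum of $qa+u$ over $K_s$ equals $F(s,q)$. For $s<t$ we claim that
\begin{equation}\label{incl}
K_t\subset K_s+(t-s)\Delta,\qquad\text{and, in the one-sided case,}\qquad K_s\subset K_t-(t-s)\Delta .
\end{equation}
Each set on the right is closed, convex, stable under lowering either coordinate, and bounded above in both. A normal separating it from an outside point is non-negative, and can be perturbed to be positive. It is therefore enough to compare support functions in the directions $(q,1)$, $q>0$. These comparisons are exactly the inequalities (b).

A \emph{path} is a piecewise linear curve $(a(s),u(s))$, $0\le s\le t$, with $t$ a grid point, whose velocity lies in $\Delta$ and which belongs to $K_s$ at grid points. Along a path, $u\le0$, the sum $a+u$ grows at unit rate, and
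\begin{equation}\label{path}
qa(s)+u(s)\le F(s,q)+O(\epsilon).
\end{equation}

For each grid point $s_0$ and each $q_0\in Q$, choose a point of $K_{s_0}$ with $q_0a+u=F(s_0,q_0)$. It has $a\ge0$, since $F(s_0,\cdot)$ is non-decreasing. By Eq.~(\ref{incl}), continue it backward to time $0$. In the one-sided case also continue it forward to $t=\vartheta$; in the symmetric case stop at $t=s_0$. Wherever $a<0$, replace $(a,u)$ by $(0,a+u)\in K_0$. The result is still a path through the chosen point, and it has $0\le a(0)\le1$. We call it a \emph{target} path.

For each $l=1,\dots,1/\epsilon$, take also a \emph{filling} path starting at $((l-1)\epsilon,-\alpha(l-1)\epsilon)$. It runs to $t=\vartheta$ in the one-sided case, and has $t=0$ in the symmetric case. The number of paths does not depend on $L$.

\emph{Sets of sites.} For a given path, put $\Lambda=\log_2L$, $J=\lfloor t\Lambda\rfloor$ and
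\[
d_j=\lfloor\Lambda\,[a(j/\Lambda)-a(0)]\rfloor\qquad(0\le j\le J).
\]
Each $d_{j+1}-d_j$ is $0$ or $1$. Let $\mathcal C$ be the set of integers whose residue modulo $2^{J+1}$ has binary digit zero at position $J$, and at every position $j<J$ with $d_{j+1}=d_j$. Its density is
\[
\rho=2^{d_J-J-1}\asymp L^{u(0)-u(t)} .
\]
An aligned dyadic interval of length $2^j$, $j\le J$, contains either $0$ or $2^{d_j}$ points of $\mathcal C$. The second case occurs for a fraction $\rho\,2^{j-d_j}$ of these intervals.

Shift $\mathcal C$ uniformly at random, and let $R$ count its points in $[1,n]$. For $n=L^s\le2^J$, this window contains one aligned interval of length comparable to $n$ and is covered by two such intervals. Hence
\begin{equation}\label{count}
\av{R^q}\asymp L^{q[a(s)-a(0)]+u(s)-u(t)} .
\end{equation}

\emph{The marginal.} Write $|\xi|=g(V)$ in law, with $g$ non-increasing and $V$ uniform on $(0,1]$. Put $\delta=L^{-\alpha\epsilon}$. Divide $(0,1]$ into the bands $E_l=(\delta^{l+1},\delta^l]$, $0\le l<1/\epsilon$, and $E_{1/\epsilon}=(0,L^{-\alpha}]$. Let $\mu_l$ be the law of $g(V)$ given $V\in E_l$. By Eq.~(\ref{tail}), its $q$-th moment is $\lesssim L^{q(l+1)\epsilon}$, and is $\gtrsim L^{ql\epsilon}$ if $l\ge1$.

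Give each target path $i$ a band $l_i\ge1$ with $(l_i-1)\epsilon\le a_i(0)\le l_i\epsilon$, and the mass
\[
m_i=\delta^2L^{u_i(0)}\le\delta^{l_i+1}=o(|E_{l_i}|).
\]
Give the $l$-th filling path the band $l$ and all that remains of the mass $|E_l|$. Every path then has $m_i\le\delta L^{u_i(0)}$. The weights $w_i=m_i/\rho_i$ satisfy $w_i\lesssim\delta L^{u_i(t_i)}\le\delta$, so their sum is below $1$ for large $L$.

With probability $w_i$, select path $i$ and its randomly shifted set. Draw independent amplitudes $A$ from $\mu_{l_i}$ and $A'$ from $\mu_0$. Put $|x_j|=A$ on the set and $|x_j|=A'$ off it. With the remaining probability, put $|x_j|=A'$ everywhere. The law of $|x_j|$ is $\sum_im_i\mu_{l_i}+(1-\delta)\mu_0$, which is exactly that of $|\xi|$.

In the symmetric case, the sign on the set is constant within each period and reverses from one period to the next. Off the set, it reverses from each site to the next such site. The two overall signs are independent fair coins. In both cases we obtain a stationary flight with the required marginal.

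\emph{The moments.} The sites carrying $A'$ contribute $\lesssim L^{qs+q\epsilon}$ in the one-sided case and $\lesssim L^{q\epsilon}$ in the symmetric case. Both are $\lesssim L^{F(s,q)+q\epsilon}$. In the one-sided case this uses $F(s,q)\ge qs$, which follows from (b) for $q\le1$ and then from convexity.

For $n\le2^{J_i}$, the points of the $i$-th set in $[1,n]$ all have the same sign, because the second half of each period is empty. By Eq.~(\ref{count}) they contribute
\begin{equation}\label{contrib}
w_i\av{A^q}\av{R^q}\le L^{qa_i(s)+u_i(s)+O(\epsilon)} .
\end{equation}
For a target path, the reverse inequality holds as well, with another $O(\epsilon)$. The case $n>2^{J_i}$ arises only for symmetric flights. Successive periods then cancel, so the sum over the set is at most $2^{d_{J_i}}A$ in modulus. It contributes at most $L^{F(t_i,q)+O(\epsilon)}\le L^{F(s,q)+O(\epsilon)}$. With Eq.~(\ref{path}), this proves the upper half of Eq.~(\ref{approx}).

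For the lower half at $(s,q_0)$, take the target path of $(s_0,q_0)$ with $s_0\in[s+\epsilon,s+2\epsilon]$. Its exponent in Eq.~(\ref{contrib}) is $F(s,q_0)+O(\epsilon)$. The sites carrying $A'$ reduce this moment by at most a factor of two, since their sum is non-negative or has an independent fair sign. This proves Theorem \ref{T2}.

\section{Derivation of the scaling exponents}

For Corollary \ref{C1}, insert $F=(q-\alpha)_++s\zeta(q)$ into (a) and (b). Convexity for all $s<\theta$ is equivalent to convexity at $s=\theta$. It makes $\zeta$ convex on each side of $\alpha$, so a concave $\zeta$ is affine there. For pairwise independent jumps, Theorem \ref{T1} with $k=2$ gives $F(s,q)=F_0(s,q)$ for each $q$ and all sufficiently small $s$. Hence $\zeta=\zeta_0$.

For Corollary \ref{C2}, put $\tau=\theta-\sigma$ and
\[
G_\pm(q)=(q-\alpha)_++\tau\zeta(q)+\sigma r_\pm(q).
\]
The concave function $\zeta$ occurs if and only if there is a convex $\Phi$ with
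\begin{equation}\label{sand}
\Phi(0+)=0,\qquad G_-\le\Phi\le G_+ .
\end{equation}
Indeed, given a surface, take $\Phi=F(\theta-,\cdot)$. Given $\Phi$, put $F(s,\cdot)=\Phi-(\theta-s)\zeta$ for $s\ge\sigma$, and interpolate linearly to $(q-\alpha)_+$ at $s=0$. This $F$ satisfies (a) and (b).

\medskip\noindent(i) One-sided and random-sign flights.

By Eq.~(\ref{square}) it suffices to take $\gamma=1$. Then $\zeta(\alpha)\le\zeta(1)=1$ and $G_-(1)=G_+(1)$. Consider the broken line from the origin through the graph of $G_+$ at $q=\alpha$ and $q=1$, continued with the asymptotic slope of $G_+$. Its slopes are
\[
b_1=\frac{\tau\zeta(\alpha)+\sigma}{\alpha},\qquad
b_2=1+\tau\,\frac{1-\zeta(\alpha)}{1-\alpha},\qquad
b_3=1+\tau h+\sigma ,
\]
and $b_1\le1\le b_2$. Suppose $\Phi$ satisfies Eq.~(\ref{sand}). Comparing its slope at $0$ with its chord over $[0,\alpha]$ gives $\tau H+\sigma\le b_1$. Comparing its chord over $[\alpha,1]$ with its asymptotic slope gives $b_2\le b_3$. Together these two inequalities say that $\tau\kappa\le\sigma$.

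Conversely, if they hold, the broken line is convex. It lies below $G_+$, which is concave on each of the three pieces. It lies above $G_-$, because the slopes of $G_-$ are at most $b_1$ on $(0,\alpha)$, at least $b_3$ on $(\alpha,1)$, and at most $b_2$ on $(1,\infty)$.

\medskip\noindent(ii) Symmetric flights.

Let $\Phi_1(q)=(q-\alpha)_++\tau\zeta^\flat(q)+\sigma q$. It is convex because $\tau\zeta(\alpha)\le\alpha$, and $\Phi_1\le G_+$ because $\zeta^\flat\le\zeta$. Since $\alpha\ge1$, it has the same value at $\alpha$ as $G_+$, and it also has the same asymptotic slope. Every convex $\Phi\le G_+$ with $\Phi(0+)=0$ therefore lies below $\Phi_1$. So Eq.~(\ref{sand}) is solvable exactly when $G_-\le\Phi_1$, that is, when $\tau\kappa\le\sigma$.

\section{Discussion}

The bi-fractal law of Ref.~\cite{Nakao} needs neither infinite divisibility nor full independence. Pairwise independence suffices, on the range given by Eq.~(\ref{range}) with $k=2$. The proof of the bounds (\ref{bounds}) does not even use stationarity.

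The closest precedents for Theorem \ref{T1} concern bounded variables. Pass and Spektor \cite{PS} bounded moments of order $q>k$ for $k$-wise independent signs, and proved sharpness for $k=2$. Our estimate of $T$ is of the same kind. The largest probability that $k$-wise independent bits are all one was studied in Refs.~\cite{BGP,PYY}, and Lemma \ref{burst} with $\rho=1$ is a sparse case of that problem. The convexity of logarithmic moments is classical in turbulence \cite{Frisch}, and sets defined by restricting binary digits are standard in fractal geometry. Theorem \ref{T2} adds that the listed constraints are the only ones, for all orders and scales at once and with the marginal prescribed exactly.

Corollary \ref{C1} does not conflict with cascade models, whose smallest-scale distribution already has curved logarithmic moments. For a truncated power law these moments are affine on each side of $\alpha$. Curvature must first be built up over the scales $n<L^\sigma$, and concave exponents then use it up. Corollary \ref{C2} gives the exact balance between the two stages.

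Our results concern ensemble moments of positive order, and Theorem \ref{T2} determines them up to factors $L^{o(1)}$. For symmetric flights with dependent signs and $k\ge2$, we have the extreme moments under the hypotheses of Theorem \ref{T1}, but not the full list of surfaces. That list remains open.

\end{document}
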